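\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\med}{med}

\title{List Labeling with Predictions via the Median of Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictions can reduce the cost of a data structure far below its worst case. For online list labeling, McCauley, Moseley, Niaparast and Singh showed that rank predictions with maximum error $\eta$ reduce the amortized cost from $C(n)$ to $O(C(\eta))$, for any black-box algorithm with admissible cost $C$. We give a two-paragraph proof of this theorem. Replace each prediction, on arrival, by the median of itself and the values given to its two neighbors. This never increases the maximum error, and their data structure turns out to be bucket sort on the corrected values. The bound then follows by counting the ranks that can land in a bucket. We also give short proofs of their lower bound and their stochastic bound, the latter without any independence assumption.
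\end{abstract}

\section{Introduction}

An algorithm with predictions receives unreliable hints about its input, and its cost is measured against the error in those hints~\cite{MV}. Learned indices~\cite{Kraska} raised the question of which data structures admit guarantees of this kind.

One that does is the \defn{list labeling array (LLA)}. It receives $n$ elements one at a time and keeps them sorted in an array of $O(n)$ slots, paying one unit whenever it places or moves an element. Without predictions, a deterministic LLA can achieve amortized cost $O(\log^2 n)$~\cite{IKR} and no better~\cite{BKS}. McCauley, Moseley, Niaparast and Singh~\cite{MMNS} introduced the \defn{learnedLLA}, which is also told an estimate of each element's final rank. Their main theorem is that its cost depends on the error of the estimates in place of $n$.

The difficulty is that predictions may contradict the sorted order. An element can be pushed away from its predicted location by a neighbor, which may itself have been pushed earlier. This paper observes that a push is a median operation, and so errors do not accumulate along such chains.

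\subsection{Our Contributions}

\paragraph{Prediction model.}
The \defn{rank} $r_x\in\{1,\dots,n\}$ of an element $x$ is its position in the final sorted list. The element arrives with a \defn{predicted rank} $\tilde r_x\in\{1,\dots,n\}$, whose \defn{error} is $\eta_x=|\tilde r_x-r_x|$. We write $\eta=\max\{2,\max_x\eta_x\}$; the $2$ only keeps logarithms positive. The data structure does not know $\eta$.

\paragraph{Upper bounds.}
In Section~\ref{sec:arbitrary} we reprove the main theorem of McCauley et al.~\cite[Theorem~4]{MMNS}: the learnedLLA has total cost $O(nC(\eta))$. We use their data structure and their hypotheses, and obtain the bound $O(kC(\eta))$ for every prefix of $k$ insertions.

The original proof takes about a page and has two parts. The first sums costs over a tree of subarrays, to express the total in terms of the subarrays that exist at the end. The second goes back to the overflow that created a subarray, examines how the extreme elements were routed there, and extracts an element with large error. Our proof needs neither part. It gives each element one fixed number, its \emph{corrected rank}. This number is within $\eta$ of the true rank and determines the element's subarray at all times.

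Corrected ranks have two further uses.
\begin{itemize}
\item They bound the cost of every input in terms of its mean squared error. The stochastic bound~\cite[Theorem~12]{MMNS} then follows by linearity of expectation (Section~\ref{sec:stochastic}).
\item They show that the tree can be dropped from the data structure. The resulting variant costs $O(nC(\eta))$ under weaker assumptions on the black box (Section~\ref{sec:flat}).
\end{itemize}

\paragraph{Lower bound.}
Section~\ref{sec:lower} proves that deterministic algorithms need $\Omega(n\log^2\eta)$ movements~\cite[Theorem~10]{MMNS}. Here the ideas are those of McCauley et al., and we only shorten the bookkeeping.

\subsection{Related Work}

\paragraph{Data structures with rank predictions.}
The closest work is~\cite{MMNS}, which contains the only earlier proof of the main theorem that we know. Their Lemma~3 observes that the smallest element of a subarray cannot have been predicted to lie to its left, and this is a precursor of our Lemma~\ref{lem:median}. Bender et al.~\cite{Layered} use the theorem as a black box and combine it with worst-case guarantees. Benomar and Coester~\cite{BC} study priority queues in the same prediction model.

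\paragraph{Correcting monotone estimates.}
It is known in statistics that an estimate of a monotone function can be made monotone without increasing its maximum error, by rearrangement~\cite{CFG} or by isotonic regression~\cite{WLC}. Those corrections see all the estimates at once. Lemma~\ref{lem:median}(a) is an online counterpart, in which a corrected value is never revised.

\paragraph{Online list labeling data structures.}
Randomization lowers the expected cost without predictions to $O(\log^{3/2}n)$~\cite{Barrier}, and further to amortized $O(\log n\,\mathrm{polyloglog}\,n)$~\cite{SeeSaw}.

\section{Preliminaries}

\paragraph{Problem definition.}
An LLA with \defn{capacity} $N$ stores up to $N$ distinct elements in increasing order in an array. The \defn{label} of an element is its slot. A \defn{movement} is an assignment of a new label, including the first one, and the \defn{cost} is the number of movements. As in~\cite{MMNS}, $n$ is a power of two and logarithms are base two.

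\paragraph{Data structure model.}
We use the black box of~\cite{MMNS}. It has capacity $N$ and $2N$ slots. The operation \textsc{Init} loads a set into the empty array at cost $O(1)$ per element. Each later \textsc{Insert} has amortized cost $C(N)\ge1$. If the black box is randomized, costs are expectations and the input is independent of its coins.

\begin{definition}[\cite{MMNS}]
The function $C$ is \defn{admissible} if
\begin{itemize}
\item[(A1)] $C(i)=O(C(j))$ whenever $i<2j$,
\item[(A2)] $C(N)=\Omega(\log N)$, and
\item[(A3)] $\sum_{i\ge1}C(2^{j+i})/2^i=O(C(2^j))$ for all $j$.\footnote{The right side is printed as $O(C(j))$ in~\cite{MMNS}, but is used there in the form given here. We need (A3) only in Section~\ref{sec:stochastic}. Arguments of $C$ are rounded up to positive integers.}
\end{itemize}
\end{definition}

Repeated use of (A1) gives $C(i)=O(C(j))$ whenever $i=O(j)$.

\paragraph{Medians.}
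We use two elementary properties of the median of three numbers.
\begin{itemize}
\item[(M1)] Changing each argument by at most $\eta$ changes the median by at most $\eta$. Indeed, the median is nondecreasing in each argument and commutes with adding a constant.
\item[(M2)] If $f$ is nondecreasing, then $f(\med(a,b,c))=\med(f(a),f(b),f(c))$.
\end{itemize}

\section{The Data Structure: the learnedLLA}

We first recall the data structure of McCauley et al.\ and then prove the main theorem in Section~\ref{sec:arbitrary}. That proof is independent of the sections after it.

\subsection{Data Structure Description}

The set $\{1,\dots,n\}$ is partitioned into dyadic intervals, which we call \defn{buckets} and number from left to right. Initially they are singletons. The array has six slots for each rank. A bucket of \defn{width} $w$ runs a black box of capacity $3w$ on its $6w$ slots.

\paragraph{Insertion algorithm.}
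When $x$ arrives, let $i_x$ be the bucket containing $\tilde r_x$. Let $i_p$ and $i_s$ be the buckets storing the current predecessor and successor of $x$, with the first and last bucket as the respective defaults. The element goes to $i_p$ if $i_x<i_p$, to $i_s$ if $i_x>i_s$, and to $i_x$ otherwise. This keeps the array sorted. Since $i_p\le i_s$, the chosen bucket is
\[
\med(i_p,i_x,i_s).
\]

A bucket of width $w$ \defn{overflows} if it is given more than $3w$ elements. In that case, all buckets inside the enclosing dyadic interval of width $2w$ are \defn{merged} into one. Merging repeats while the new bucket overflows, and the resulting bucket is built by \textsc{Init}. If there is no overflow, $x$ is simply added by \textsc{Insert}.\footnote{In~\cite{MMNS} the \textsc{Insert} comes first and a single merge step is described. We spell out the repetition so that no black box exceeds its capacity. The proof of Theorem~\ref{thm:main} reads the same under either convention.}

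None of these decisions depends on the coins of the black boxes, so their expected cost bounds apply.

\subsection{Arbitrary Predictions}\label{sec:arbitrary}

Suppose that $x$ arrives with current predecessor $y$ and current successor $z$. Define its \defn{corrected rank} by
\[
q_x=\med(q_y,\tilde r_x,q_z).
\]
A missing predecessor counts as a dummy with $q_y=r_y=1$, and a missing successor as a dummy with $q_z=r_z=n$.

\begin{lemma}\label{lem:median}
For every element $x$,
\begin{itemize}
\item[(a)] $|q_x-r_x|\le\eta$, and
\item[(b)] $x$ is always stored in the bucket that contains $q_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Use induction on the order of arrival. The numbers $q_y,\tilde r_x,q_z$ are within $\eta$ of $r_y,r_x,r_z$, whose median is $r_x$. So (a) follows from (M1). The nondecreasing map from a rank to its current bucket sends $q_y,\tilde r_x,q_z$ to $i_p,i_x,i_s$. By (M2), it sends $q_x$ to the chosen bucket. Merges take unions of buckets, so (b) remains true afterwards.
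\end{proof}

\begin{theorem}\label{thm:main}
If $C$ is admissible, then for every $k\le n$ the learnedLLA makes $O(kC(\eta))$ movements during the first $k$ insertions. In particular, its total cost is $O(nC(\eta))$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:median}, the elements of a bucket of width $w$ have distinct ranks within distance $\eta$ of it, so there are at most $w+2\eta$ of them. Hence it can overflow only if $w<\eta$, and all widths stay below $2\eta$. Each element pays for at most one \textsc{Insert}, at amortized cost $O(C(6\eta))$. It also pays $O(1)$ for each \textsc{Init} that it takes part in. There are at most $\log(2\eta)$ of these, since each at least doubles the width of its bucket. By (A1) and (A2), it pays $O(C(\eta))$ in all.
\end{proof}

\begin{corollary}[\cite{MMNS}]
The amortized cost is $O(\log^2\eta)$ with the deterministic black box of~\cite{IKR}, and $O(\log^{3/2}\eta)$ in expectation with the randomized black box of~\cite{Barrier}.
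\end{corollary}

\subsection{Optimality for Deterministic Learned List Labeling}\label{sec:lower}

Like McCauley et al., we run many copies of the prediction-free adversary side by side, and follow each copy with a window that is occasionally recentered. We avoid their intermediate ``shifted'' labeling problem by reporting positions in the window directly to that adversary.

In the \defn{labeling game}, an adversary names $k$ distinct keys from $\{1,\dots,u\}$, one at a time. After each key, its opponent answers with an order-preserving placement of all keys so far in $m$ slots, and pays for each key that is new or has moved.

\begin{lemma}[{Bul\'anek, Kouck\'y and Saks~\cite[Theorem~1]{BKS}}]\label{lem:bks}
There is a constant $K$ with the following property. If $k\ge K$, $m\ge2k$ and $u\ge Km$, then the adversary has a strategy that forces cost at least $\delta^2k\ln^2k/(K\ln^2(1/\delta))$, where $\delta=k/m$.
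\end{lemma}

\begin{theorem}
Fix $c>1$, and let $2\le\eta\le n$ be an integer. For every deterministic algorithm with $cn$ slots, some sequence of $n$ insertions with errors at most $\eta$ costs $\Omega(n\log^2\eta)$.
\end{theorem}

\begin{proof}
The cost is always at least $n$, so assume $\eta\ge K$. Let $B=\lfloor n/\eta\rfloor$ and $M=\lceil4c\eta\rceil$. Take $B$ consecutive \defn{blocks} of $\lceil 3KM\rceil$ keys each. We will insert $\eta$ keys from block $b$, all with prediction $b\eta$, so their errors are below $\eta$. Each block has its own labeling game, with $k=\eta$ and $m=3M$, played by the strategy of Lemma~\ref{lem:bks}.

The \defn{span} of a block is the interval of slots from its first stored element to its last. Spans are disjoint. Thus, while fewer than $B/2$ games are finished, some unfinished block has a span of at most $2cn/B\le M$ slots. Choose such a block. If it is nonempty, report its current positions as the answer to the previous move of its game. If it has $\eta$ elements, the game is now finished. Otherwise, insert the next key that the strategy names. Once at least $B/2$ games are finished, fill all blocks up to $\eta$ elements and add $n-B\eta$ larger keys with exact predictions.

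Positions are reported relative to a \defn{window} of $3M$ consecutive integers. At a block's first report, and at any report where the block does not lie within its window, choose a new window whose middle third contains the block.

A report that keeps the window pays only for elements placed or moved since the previous report. A report that changes the window pays at most once for each element of the block. In this case the span has at most $M$ slots and sticks out of the old window, so it misses the old middle third. Every element of the block has therefore been placed or moved since the old window was chosen. The first report pays for one placement. It follows that a game costs at most twice the number of real movements of its elements.

Each finished game costs $\Omega(\eta\log^2\eta)$ by Lemma~\ref{lem:bks}, and there are $\Omega(n/\eta)$ of them.
\end{proof}

\subsection{Stochastic Predictions with Adversarial Insert Order}\label{sec:stochastic}

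Now suppose that each $\tilde r_x-r_x$ is random, with mean $\mu$ and variance $s^2$. The insertion order may depend on the errors. Predictions outside $\{1,\dots,n\}$ are clipped, which cannot increase an error. McCauley et al.\ bound the expected cost by $O(nC((|\mu|+s^2)^2))$ for independent errors. Since $1+\mu^2+s^2\le2+(|\mu|+s^2)^2$, the next theorem implies their bound.

We first note that corrected ranks respect the order of the elements. Indeed, a median lies between any two of its arguments, so $q_y\le q_x\le q_z$ by induction.

\begin{theorem}
If $C$ is admissible, then for every input and every $t\ge1$ the learnedLLA has total cost
\[
O\Bigl(C(t)\Bigl(n+\frac1t\sum_x\eta_x^2\Bigr)\Bigr).
\]
In the stochastic model its expected cost is $O(nC(1+\mu^2+s^2))$, even if the errors are dependent.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:median}(a), a neighbor whose corrected rank differs from $q_x$ can be replaced by the dummy on its side without changing either median. So the induction bounds $|q_x-r_x|$ by the largest error among elements with corrected rank $q_x$.

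Consequently, inside a final bucket $I$, the proof of Theorem~\ref{thm:main} applies with $\eta$ replaced by the largest error $\eta_I$ of an element of $I$. It shows that $|I|=1$ or $|I|<2\eta_I$. Different buckets store different elements, so
\[
\sum_I|I|^2\le n+4\sum_x\eta_x^2 .
\]
The same proof charges $O(C(|I|))$ to each of the at most $3|I|$ elements of $I$. Finally, $C(|I|)=O(C(t)(1+|I|/t))$. This follows from (A1) if $|I|<2t$, and otherwise from a single term of (A3) with $t\le2^j<2t$. Hence the total cost is
\[
O\Bigl(C(t)\sum_I\bigl(|I|+|I|^2/t\bigr)\Bigr),
\]
which gives the first claim because $\sum_I|I|=n$. For the second, take $t=1+\mu^2+s^2$ and use $\mathbb E[\eta_x^2]\le\mu^2+s^2$.
\end{proof}

\subsection{Removing the Merges}\label{sec:flat}

Corrected ranks can be computed online with no reference to buckets. For the worst-case bound, one can therefore use buckets of equal width and the standard trick of restarting with a larger guess. This needs neither \textsc{Init} nor (A2).

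\begin{theorem}\label{thm:flat}
Suppose that $C$ satisfies (A1), and that an initially empty black box of capacity $N$ handles up to $N$ insertions at total cost $O(NC(N))$. Then there is a data structure with $6n$ slots and total cost $O(nC(\eta))$.
\end{theorem}

\begin{proof}
Start with the guess $w=1$. Use $n/w$ buckets of width $w$ and capacity $3w$, and insert $x$ into the bucket containing $q_x$. The array is sorted because corrected ranks respect the order. On an overflow, replace $w$ by the least power of two $w'\in(w,n]$ with $C(w')\ge2C(w)$, or by $n$ if there is none. Then replay all insertions into fresh black boxes. The work done under guess $w$ is $O(nC(w))$.

Let $w_1<\dots<w_h$ be the guesses used. The case $h=1$ is immediate, so let $h\ge2$. By Lemma~\ref{lem:median}(a), a bucket receives at most $w+2\eta$ elements, so $w_{h-1}<\eta$. The values $C(w_1),\dots,C(w_{h-1})$ at least double at each step. Also $C(w_h/2)<2C(w_{h-1})$, by the choice of $w_h$. Thus $\sum_iC(w_i)=O(C(w_{h-1}))=O(C(\eta))$ by (A1).
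\end{proof}

For example, the algorithm of~\cite{SeeSaw} gives expected total cost $O(n\log\eta\,\mathrm{polyloglog}\,\eta)$ for large $\eta$, with no need to examine how it behaves after a bulk load.

\section{Conclusion}

The learnedLLA is bucket sort on predictions that have been corrected by a median. The correction preserves the maximum error, and the main theorem follows by counting. Since the correction uses nothing about arrays, it lets any online data structure with rank predictions assume that the predictions agree with the sorted order, at no loss in maximum error. It would be interesting to see which other analyses become shorter under that assumption.

\end{document}
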